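\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\pp}{\partial^{\varphi}}
\newcommand{\TP}{\overline{\partial}}
\newcommand{\vb}{\overline{v}}
\newcommand{\omp}{\omega^{\varphi}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gt}{\Gamma_{\mathrm{top}}}
\newcommand{\Gb}{\Gamma_{\mathrm{btm}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
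\DeclareMathOperator{\curl}{curl}

\title[A Short Proof of the Breakdown Criterion with Surface Tension]{A Short Proof of the Generalized Beale-Kato-Majda Criterion for the Free-Boundary Euler Equations with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Zhou proved that a solution of the 3D free-boundary Euler equations with surface tension, in a periodic graph domain, breaks down at a finite time $T^*$ only if $\int_0^{T^*}\|\omega\|_{L^\infty}\dd t=+\infty$, or certain norms on the free surface become unbounded, or the geometry degenerates. Their proof rests on a third-order tangential energy estimate and on Ferrari's logarithmic inequality.

We give a short proof that needs no higher-order energy estimate on the free surface. Under the hypotheses of the criterion, the velocity, the pressure and the surface are all controlled by the vorticity at each fixed time, so only the vorticity has to be propagated. The div-curl estimate and the logarithmic inequality that we use are proved here by elementary means. The argument applies to $H^3\times H^4$ solutions and requires fewer control norms.

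\smallskip
\noindent\textbf{Keywords.} Breakdown criterion, Euler equations, surface tension, free boundary.

\noindent\textbf{2020 Mathematics Subject Classification.} 35Q35, 35R35, 76B03, 76B45.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study an incompressible ideal fluid that fills, at time $t$, the region
\[
\DD_t=\{(y',y_3)\in\T^2\times\R:\ -b<y_3<\psi(t,y')\}
\]
between a flat bottom and a free surface. Its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=0,\quad \nabla\cdot u=0&\text{in }\DD_t,\\
\p_t\psi=u\cdot N,\quad p=-\sigma\,\TP\cdot\big(\TP\psi/|N|\big)&\text{on }\{y_3=\psi\},\\
u_3=0&\text{on }\{y_3=-b\}.
\end{cases}
\end{equation}
Here $\TP=(\p_1,\p_2)$, the vector $N=(-\TP\psi,1)$ is normal to the surface, and $\sigma>0$ is the coefficient of surface tension. The vorticity is $\omega=\nabla\times u$.

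\subsection{Fixing the Fluid Domain}
We use the coordinates of Luo and Zhou \cite{LZ}. Let $\Omega=\T^2\times(-b,0)$, with faces $\Gt=\{x_3=0\}$ and $\Gb=\{x_3=-b\}$. Fix $\chi\in C^\infty([-b,0])$ with $\chi(-b)=0$ and $\chi(0)=1$; the cut-off of \cite{LZ} is one such function. Set
\[
\vp(t,x)=x_3+\chi(x_3)\psi(t,x'),\qquad \Phi(t,x)=(x',\vp(t,x)),\qquad \N=(-\TP\vp,1).
\]
Thus $\N=N$ on $\Gt$ and $\N=e_3$ on $\Gb$. If $\p_3\vp>0$, then $\Phi(t,\cdot)$ is a diffeomorphism from $\Omega$ onto $\DD_t$. We write $v=u\circ\Phi$, $\vb=(v_1,v_2)$, $q=p\circ\Phi$ and $\omp=\omega\circ\Phi$. The operators $\nabla$ and $\p_t+u\cdot\nabla$ become
\begin{equation}\label{ops}
\pp=(\p_1,\p_2,0)+\frac{\N}{\p_3\vp}\,\p_3,\qquad
D_t^\vp=\p_t+\vb\cdot\TP+\frac{v\cdot\N-\p_t\vp}{\p_3\vp}\,\p_3,
\end{equation}
and \eqref{euler} becomes
\begin{equation}\label{fixed}
\begin{cases}
D_t^\vp v+\pp q=0,\quad \pp\cdot v=0&\text{in }\Omega,\\
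v\cdot\N=\p_t\vp&\text{on }\Gt\cup\Gb,\\
q=-\sigma\,\TP\cdot\big(\TP\psi/|N|\big)&\text{on }\Gt.
\end{cases}
\end{equation}
Double bars denote norms on $\Omega$, and single bars denote norms on $\Gt\simeq\T^2$. The subscript $s$ stands for $H^s$, and the subscript $\infty$ for $L^\infty$.

\subsection{Main Results}
A \emph{solution} on $[0,T]$ is a pair $(v,\psi)\in C([0,T];H^3(\Omega)\times H^4(\Gt))$ that satisfies \eqref{fixed}, with $\p_3\vp>0$ and $|\psi|_\infty<b$. As usual, the pressure is recovered from its Poisson equation, with Dirichlet data on $\Gt$ and zero Neumann data on $\Gb$. It therefore lies in $C([0,T];H^2(\Omega))$, and $\p_tv\in C([0,T];H^1(\Omega))$. Put
\[
E(t)=\|v\|_3^2+\sigma|\psi|_4^2,\qquad
\G(t)=\Big\|\frac1{\p_3\vp}\Big\|_\infty+\frac1{b-|\psi|_\infty}.
\]
We take as given the local theory on which the statements of \cite{LZ} are based; see \cite[Section 1.2]{LZ} and \cite{SZ1,SZ2}.

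\begin{quote}
\textbf{Local existence.} For each $R>0$ there is $T_0>0$ with the following property. Suppose that the initial data satisfy $\pp\cdot v=0$, $v_3|_{\Gb}=0$, $\p_3\vp>0$, $|\psi|_\infty<b$ and $E(0)+\G(0)\le R$. Then there is a unique solution on $[0,T_0]$.
\end{quote}

This fact defines the maximal time of existence $T^*$. We use it only to restart a solution whose norm is known to be bounded. Our control norm is
\begin{equation}\label{K}
\K(t)=|\psi(t)|_{C^3}+|\psi_t(t)|_{2.5}+|\psi_{tt}(t)|_{1.5}\in[0,+\infty].
\end{equation}

\begin{theorem}\label{thm-weak}
Let $(v,\psi)$ be a solution of \eqref{fixed} with $T^*<+\infty$. Then one or more of the following holds:
\begin{itemize}
\item[(a)] $\limsup_{t\nearrow T^*}\K(t)=+\infty$;
\item[(b)] $\int_0^{T^*}\|v(t)\|_{W^{1,\infty}}\dd t=+\infty$;
\item[(c)] $\limsup_{t\nearrow T^*}\G(t)=+\infty$.
\end{itemize}
\end{theorem}

The main result replaces the Lipschitz norm of the velocity by the supremum of the vorticity.

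\begin{theorem}\label{thm-strong}
Theorem \ref{thm-weak} remains true with {\rm(b)} replaced by
\begin{itemize}
\item[(b$'$)] $\int_0^{T^*}\|\omp(t)\|_{\infty}\dd t=+\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}[Theorems 1.3, 1.7 and 5.2 of \cite{LZ}]\label{cor}
Both theorems hold with $\K$ replaced by
\[
|\psi|_{C^3}+|\psi_t|_{C^3}+|\psi_{tt}|_{1.5}+|\vb|_\infty+\int_0^t|\vb(\tau)|_{\dot W^{1,\infty}}\dd\tau,
\]
with or without the last term. They also hold if $|\psi_t|_{C^3}$ is replaced there by $|\psi_t|_{C^2}+|\psi_t|_3$. In particular, they hold for solutions in $H^s\times H^{s+1}$ with $s>\frac92$.
\end{corollary}

\begin{proof}
Since $C^3(\T^2)\subset H^3(\T^2)\subset H^{2.5}(\T^2)$, each of these quantities dominates a constant multiple of $\K$.
\end{proof}

\begin{remark}
Conditions (a) and (c) are printed in \cite{LZ} with $\lim$. What is proved there is that uniform bounds imply continuation \cite[Theorems 3.1 and 4.1]{LZ}, so the limits are to be read as upper limits; they are quoted in this way in \cite{HLY}. Condition (c) of \cite{LZ} also allows the surface to turn over. Turning makes $|\TP\psi|_\infty$ unbounded, so it is included in (a).
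\end{remark}

\subsection{History and Background}
Beale, Kato and Majda \cite{BKM} showed that $\int\|\omega\|_{L^\infty}\dd t$ governs breakdown in $\R^3$. Ferrari \cite{Fe} and Shirota and Yanagisawa \cite{SY} extended this to fixed bounded domains. Ingimarson \cite{In}, continuing his work with Kukavica and Tuffaha, treats a variable-coefficient system that models a domain with prescribed motion. His criterion assumes that the coefficients are one derivative smoother than the velocity. For free boundaries without surface tension, see Wang, Zhang, Zhao and Zheng \cite{WZZZ}, Ginsberg \cite{Gi}, and Ifrim, Pineau, Tataru and Taylor \cite{IPTT}.

With surface tension, Julin and La Manna \cite{JL} obtained a criterion that involves $\sup_t\|\nabla u\|_{L^\infty}$; see also Luo and Yang \cite{LY}. The criterion of Corollary \ref{cor} is due to Luo and Zhou \cite{LZ}. The closest later work is that of Hao, Luo and Yang \cite{HLY}, on closed surfaces. They control the mean curvature in $H^{1.5}$ and the normal velocity in $H^{2.5}$, with no condition on the acceleration of the surface, and they reach a vorticity criterion when the domain is simply connected. Their theorem and ours concern different domains and different control norms.

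The four capillary results just cited all propagate the regularity of the surface by a higher-order energy estimate. The energy is built from tangential derivatives and Alinhac's good unknowns in \cite{LZ}, and from material derivatives in \cite{JL,LY,HLY}.

\subsection{What is New?}
We observe that the criterion of \cite{LZ} needs no such energy. Its hypotheses bound the velocity $\psi_t$ and the acceleration $\psi_{tt}$ of the surface, and these are the boundary data of elliptic problems for $v$ and $q$. The pressure in turn determines the curvature. We show that these elliptic estimates close on themselves at each fixed time. This removes the good unknowns, the boundary integrals they produce, and the two control norms on $\vb$.

We also replace the elliptic results quoted in \cite{LZ} by two short arguments. Lemma \ref{lem-divcurl} takes the place of the div-curl theorem of Cheng and Shkoller \cite{CS}. Lemma \ref{lem-log} takes the place of Ferrari's inequality, and the Schauder estimate for the Neumann problem is not needed. Apart from local existence, we quote only the textbook facts in Section \ref{sec-standard}.

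Most individual ingredients are known. The Neumann problem for $q$ with datum $\psi_{tt}$, and the reduction to a velocity field tangent to the boundary, appear in \cite{LZ}. Recovering the surface from its mean curvature is standard in this subject \cite{SZ1,JL,LZ,HLY}. Lemma \ref{lem-divcurl} starts from the Gaffney--Friedrichs identity \cite{Fr}. Lemma \ref{lem-log} combines the splitting into three ranges of scales from \cite{BKM} with the classical devices of frozen coefficients, reflection and the heat kernel.

\subsection{Organization}
Section \ref{sec-aux} contains the div-curl estimate and an outline of the argument. Theorem \ref{thm-weak} is proved in Section \ref{sec-weak}, and Theorem \ref{thm-strong} in Section \ref{sec-strong}.

\subsection{A List of Notations}
\begin{itemize}
\item The indices $\alpha,\beta$ range over $\{1,2\}$, and $i,j$ over $\{1,2,3\}$. Repeated indices are summed.
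\item $\LL X=(\pp\cdot X,\ \pp\times X)$ for a vector field $X$ on $\Omega$.
\item $X$ is called \emph{tangent} if $X\cdot\N=0$ on $\Gt\cup\Gb$. Since $e_3\cdot\N=1$, the field $X-ge_3$ is tangent whenever $g=X\cdot\N$ on $\Gt\cup\Gb$.
\item The constants in $C$, $\lesssim$ and $O(\cdot)$ depend only on $b,\sigma,\chi$ and the number $M$ below. In estimates for a solution they may also depend on $E(0)$.
\end{itemize}

\section{Auxiliary Results and an Outline of the Argument}\label{sec-aux}

\subsection{Standard Inequalities}\label{sec-standard}
We use the Poincar\'e inequality and the embeddings $H^2(\Omega)\subset L^\infty(\Omega)$ and $H^3(\Omega)\subset C^{1,1/2}(\overline\Omega)$. For $k=1,2,3$, the trace map $H^k(\Omega)\to H^{k-1/2}(\p\Omega)$ is bounded and has a bounded right inverse. We also use the product, trace and interpolation inequalities
\begin{gather}
\|fg\|_k\lesssim\|f\|_k\|g\|_2\quad(k=1,2),\qquad |f|_0^2\lesssim\|f\|_0\|f\|_1,\label{prod}\\
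\|f\|_{W^{1,4}}^2\lesssim\|f\|_\infty\|f\|_2,\qquad
\|f\|_\infty\lesssim\|f\|_0^{2/5}\|f\|_{W^{1,\infty}}^{3/5},\qquad
|f|_1\lesssim|f|_0^{1/3}|f|_{1.5}^{2/3}.\label{interp}
\end{gather}
Finally, let $(a^{\alpha\beta})$ be a symmetric, uniformly positive definite, Lipschitz matrix on $\T^2$. The interior $H^2$ estimate \cite[Theorem 9.11]{GT} gives
\begin{equation}\label{H2}
|f|_2\le C_a\big(|a^{\alpha\beta}\p_\alpha\p_\beta f|_0+|f|_0\big)\qquad\text{for } f\in H^2(\T^2),
\end{equation}
where $C_a$ depends only on the ellipticity constant and the Lipschitz norm of the matrix.

\subsection{The Change of Coordinates}
In the rest of this section time is frozen, $\psi\in H^4(\T^2)$, and
\begin{equation}\label{geom}
|\psi|_{C^3}\le M,\qquad \p_3\vp\ge 1/M.
\end{equation}
Then $\Phi$ and its inverse are bounded in $C^3$, so composition with $\Phi$ preserves Sobolev norms of order at most three, up to constants. Moreover, $\N$ and the coefficients of $\LL$ are bounded in $C^2(\overline\Omega)$.

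By \eqref{ops}, $\N\cdot\p_3X$ and $\N\times\p_3X$ are linear combinations of $\LL X$ and $\TP X$. Since $|\N|^2\xi=(\N\cdot\xi)\N-\N\times(\N\times\xi)$ for $\xi\in\R^3$, it follows that
\begin{equation}\label{normal}
\p_3X=B\,\LL X+B'\,\TP X,
\end{equation}
with matrices $B,B'$ bounded in $C^2(\overline\Omega)$.

\subsection{The Div-Curl Estimate}

\begin{lemma}\label{lem-divcurl}
Assume \eqref{geom}, and let $X\in H^1(\Omega)$ be tangent.
\begin{itemize}
\item[(i)] $\|X\|_1\lesssim\|\LL X\|_0+\|X\|_0$.
\item[(ii)] If $\LL X\in H^1$, then $X\in H^2$ and $\|X\|_2\lesssim\|\LL X\|_1+\|X\|_0$.
\item[(iii)] If $X\in H^3$, then $\|X\|_3\lesssim\|\LL X\|_2+(1+|\psi|_4)\|X\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Approximate $X_1,X_2$ by smooth functions, and $X\cdot\N\in H^1_0(\Omega)$ by test functions. This reduces the claim to tangent fields of class $C^2(\overline\Omega)$. For $U=X\circ\Phi^{-1}$, we integrate the identity
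\[
|\nabla U|^2=|\curl U|^2+(\dive U)^2+\dive\big((U\cdot\nabla)U-U\dive U\big)
\]
over the fluid domain. On the boundary, $U\cdot\nabla$ is the tangential derivative $X_\alpha\p_\alpha$. Hence the flux through the bottom vanishes, and the flux through the top is
\[
\int_{\Gt}X_\alpha\p_\alpha X\cdot N\dd x'=-\int_{\Gt}X_\alpha X\cdot\p_\alpha N\dd x'=\int_{\Gt}X_\alpha X_\beta\,\p_\alpha\p_\beta\psi\dd x'.
\]
By \eqref{prod} this is $O(\|X\|_0\|X\|_1)$, and (i) follows from Young's inequality.

(ii), (iii) Suppose first that $X\in H^2$. The field
\[
X^{(\alpha)}=\p_\alpha X+(X\cdot\p_\alpha\N)e_3
\]
is again tangent, because $X^{(\alpha)}\cdot\N=\p_\alpha(X\cdot\N)$. The Leibniz rule gives $\|[\LL,\p_\alpha]X\|_k\lesssim\|X\|_{k+1}$ for $k=0,1$, and
\[
\|X\cdot\p_\alpha\N\|_1\lesssim\|X\|_1,\qquad
\|X\cdot\p_\alpha\N\|_2\lesssim\|X\|_2+|\psi|_4\|X\|_\infty\lesssim(1+|\psi|_4)\|X\|_2 .
\]
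Applying (i) to $X^{(\alpha)}$, we get $\|\TP X\|_1\lesssim\|\LL X\|_1+\|X\|_1$. If $X$ is only known to lie in $H^1$, we use instead the tangent field $D_hX+\big(X(\cdot+he_\alpha)\cdot D_h\N\big)e_3$, where $D_h$ is the difference quotient in $x_\alpha$. The same bound then holds for $D_hX$, uniformly in $h$, and we let $h\to0$. Together with \eqref{normal} and (i), this proves (ii).

If $X\in H^3$, we apply (ii) to $X^{(\alpha)}$ and get $\|\TP X\|_2\lesssim\|\LL X\|_2+(1+|\psi|_4)\|X\|_2$. Together with \eqref{normal}, this proves (iii).
\end{proof}

\subsection{An Outline of the Argument}
Write $V_k=1+\|v\|_k$, and suppose that $\K$ and $\G$ are bounded. Applied to the velocity, Lemma \ref{lem-divcurl} bounds $V_3$ by the vorticity, up to the term $|\psi|_4V_2$. Applied to the pressure gradient, it leads to $|\psi|_4\lesssim(V_2V_3)^{2/3}$. The exponent is less than one, so the two bounds close:
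\[
V_2\lesssim1+\|\omp\|_1,\qquad V_3\lesssim\|\omp\|_2+V_2^5 .
\]
The vorticity equation now propagates first $V_2$ and then $V_3$, as in a fixed domain.

\section{Proof of Theorem \ref{thm-weak}}\label{sec-weak}

The theorem is a consequence of the following a priori bound.

\begin{theorem}\label{thm-apriori}
Let $(v,\psi)$ be a solution on every compact subinterval of $[0,T)$, and suppose that
\begin{equation}\label{hyp}
\K(t)\le M,\qquad \p_3\vp(t,\cdot)\ge1/M\qquad\text{for }0\le t<T.
\end{equation}
Set $A(t)=\int_0^t\|v(\tau)\|_{W^{1,\infty}}\dd\tau$. Then $E(t)\le Ce^{CA(t)}$ for $0\le t<T$.
\end{theorem}

Indeed, suppose that $T^*<+\infty$ and that (a), (b) and (c) all fail. Then $\K+\G$ is bounded on some interval $[t_0,T^*)$, and after a translation in time we may take $t_0=0$. By Theorem \ref{thm-apriori}, $E$ is bounded on $[0,T^*)$. Local existence therefore gives a lifespan $T_0$ that is the same for all starting times $t<T^*$. Starting at a time $t>T^*-T_0$ and using uniqueness, we continue the solution past $T^*$, a contradiction.

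We assume \eqref{hyp} for the rest of this section.

\subsection{$L^2$-Estimate and Div-Curl Analysis}
Testing the momentum equation with $v\,\p_3\vp$ gives the conservation of energy:
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_\Omega|v|^2\p_3\vp\dd x=-\int_{\Gt}q\,\psi_t\dd x'=-\sigma\frac{\mathrm d}{\mathrm dt}\int_{\Gt}|N|\dd x'.
\]
Hence $\|v\|_0\lesssim1$. At each fixed time, choose extensions $\Psi_1$ of $\psi_t$ and $\Psi_2$ of $\psi_{tt}$ from $\Gt$ to $\Omega$ that vanish on $\Gb$ and satisfy
\[
\|\Psi_1\|_3+\|\Psi_2\|_2\lesssim|\psi_t|_{2.5}+|\psi_{tt}|_{1.5}\lesssim1 .
\]
The modified velocity $w=v-\Psi_1e_3$ is tangent, and
\begin{equation}\label{w}
\|w\|_0+\|w-v\|_3+\|\LL w-(0,\omp)\|_2\lesssim1 .
\end{equation}
Parts (ii) and (iii) of Lemma \ref{lem-divcurl}, applied to $w$, give
\begin{align}
V_2&\lesssim1+\|\omp\|_1,\label{V2}\\
V_3&\lesssim\|\omp\|_2+(1+|\psi|_4)V_2 .\label{V3pre}
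\end{align}

\subsection{Elliptic Estimates for $q$ and $\psi$}

\begin{lemma}\label{lem-surface}
At each time, $|\psi|_4\lesssim(V_2V_3)^{2/3}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the pressure.} On $\p\Omega$ the momentum equation reads $\p_tv+\vb\cdot\TP v+\pp q=0$. Differentiating $v\cdot N=\psi_t$ in time gives $\p_tv\cdot N=\psi_{tt}+\vb\cdot\TP\psi_t$ on $\Gt$, while $v_3=0$ on $\Gb$. So on both faces $\pp q\cdot\N=g$, where
\[
g=-\Psi_2-\vb\cdot\TP\Psi_1-(\vb\cdot\TP v)\cdot\N .
\]
Thus $X=\pp q-ge_3\in H^1(\Omega)$ is tangent. The divergence of the momentum equation gives
\[
\LL(\pp q)=(-\pp_iv_j\,\pp_jv_i,\ 0).
\]
By \eqref{prod}, we have $\|g\|_2+\|\LL X\|_1\lesssim V_2V_3$.

Let $\langle q\rangle$ be the mean of $q$ over $\Omega$. Since $X$ is tangent, integration by parts and the Poincar\'e inequality give
\[
\int_\Omega|\pp q|^2\p_3\vp\dd x=\int_\Omega\big(g\,\pp_3q-(q-\langle q\rangle)\,\pp\cdot X\big)\p_3\vp\dd x\lesssim V_2V_3\,\|\pp q\|_0 .
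\]
Hence $\|X\|_0\lesssim V_2V_3$, and Lemma \ref{lem-divcurl}(ii) yields $\|\pp q\|_2\lesssim V_2V_3$. As $\p_\alpha q=\pp_\alpha q+\p_\alpha\vp\,\pp_3q$, the trace theorem gives
\begin{equation}\label{qtop}
|\TP q|_{1.5}\lesssim V_2V_3 .
\end{equation}

\emph{Step 2: the surface.} The boundary condition for $q$ can be written as
\begin{equation}\label{curv}
a^{\alpha\beta}\p_\alpha\p_\beta\psi=-\frac q\sigma,\qquad
a^{\alpha\beta}=\frac{\delta_{\alpha\beta}}{|N|}-\frac{\p_\alpha\psi\,\p_\beta\psi}{|N|^3}.
\end{equation}
The matrix $(a^{\alpha\beta})$ has eigenvalues $|N|^{-1}$ and $|N|^{-3}$, and it is bounded in $C^2$. In particular $|\TP q|_0\lesssim1$. Interpolating between this bound and \eqref{qtop}, we obtain $|\TP q|_1\lesssim(V_2V_3)^{2/3}$.

Now apply $\TP^\gamma$ with $|\gamma|=2$ to \eqref{curv}. Each factor in the commutator $[\TP^\gamma,a^{\alpha\beta}]\p_\alpha\p_\beta\psi$ carries at most three derivatives of $\psi$, so the commutator is $O(1)$ in $L^\infty$. By \eqref{H2} with $f=\TP^\gamma\psi$,
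\[
|\psi|_4\lesssim1+|\TP q|_1\lesssim(V_2V_3)^{2/3}.\qedhere
\]
\end{proof}

Inserting Lemma \ref{lem-surface} into \eqref{V3pre} gives $V_3\lesssim\|\omp\|_2+V_2^{5/3}V_3^{2/3}$. Since $V_3$ is finite, Young's inequality yields
\begin{equation}\label{V3}
V_3\lesssim\|\omp\|_2+V_2^5 .
\end{equation}

\subsection{Control of the Vorticity}

\begin{lemma}\label{lem-vort}
For $k=1,2$ and $0\le t<T$,
\[
\|\omp(t)\|_k\lesssim1+\int_0^t\|v(\tau)\|_{W^{1,\infty}}V_{k+1}(\tau)\dd\tau .
\]
\end{lemma}

\begin{proof}
We work in $\DD_t$. Differentiating $(\p_t+u\cdot\nabla)\omega=\omega\cdot\nabla u$, we obtain, for $|\gamma|\le k$ and in the sense of distributions,
\[
(\p_t+u\cdot\nabla)\nabla^\gamma\omega=F_\gamma .
\]
Here $F_\gamma$ is a linear combination of products $\nabla^{m+1}u\,\nabla^{n+1}u$ with $m+n=|\gamma|$. Either one factor is $\nabla u$, or $m=n=1$. In the second case, the first inequality of \eqref{interp}, applied to $f=\nabla u\circ\Phi$, gives $\|\nabla^2u\|_{L^4}^2\lesssim\|\nabla u\|_{L^\infty}\|u\|_{H^3}$. In both cases, therefore,
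\[
\|F_\gamma\|_{L^2(\DD_t)}\lesssim\|v\|_{W^{1,\infty}}V_{k+1}.
\]
The functions $u$ and $\nabla u$ are continuous up to the boundary, and $\p_t+u\cdot\nabla$ is tangent to the lateral boundary of the space-time domain. So the flow $\eta_t:\DD_0\to\DD_t$ of $u$ is a $C^1$ change of variables in space-time, and it preserves volume because $\nabla\cdot u=0$. In the new variables the equation reads $\p_t(\nabla^\gamma\omega\circ\eta_t)=F_\gamma\circ\eta_t$. We integrate in time and take $L^2(\DD_0)$ norms to conclude.
\end{proof}

\subsection{Proof of Theorem \ref{thm-apriori}}
By \eqref{V2} and Lemma \ref{lem-vort},
\[
V_2(t)\le C+C\int_0^tA'(\tau)V_2(\tau)\dd\tau ,
\]
so Gr\"onwall's inequality gives $V_2\le Ce^{CA}$. By \eqref{V3} and Lemma \ref{lem-vort}, it follows that
\[
V_3(t)\le Ce^{CA(t)}+C\int_0^tA'(\tau)V_3(\tau)\dd\tau .
\]
As $A$ is nondecreasing, Gr\"onwall's inequality gives $V_3\le Ce^{CA}$, with a larger $C$. Lemma \ref{lem-surface} then gives $|\psi|_4\le Ce^{CA}$. \qed

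\section{Proof of Theorem \ref{thm-strong}}\label{sec-strong}

It remains to bound $A(t)$ in terms of the vorticity.

\begin{theorem}\label{thm-A}
Under the hypotheses of Theorem \ref{thm-apriori},
\[
1+A(t)\le\exp\Big(C\int_0^t\big(1+\|\omp(\tau)\|_\infty\big)\dd\tau\Big)\qquad\text{for }0\le t<T.
\]
\end{theorem}

Indeed, suppose that $T^*<+\infty$ and that (a), (b$'$) and (c) all fail. We apply Theorem \ref{thm-A} on an interval $[t_0,T^*)$ where $\K+\G$ is bounded. It shows that (b) fails as well, which contradicts Theorem \ref{thm-weak}.

\subsection{The Key Lemma}

\begin{lemma}\label{lem-log}
Assume \eqref{geom}, and let $X\in H^3(\Omega)$ be tangent. Then
\[
\|X\|_{W^{1,\infty}}\lesssim1+\|X\|_0+\|\LL X\|_\infty\log(e+\|X\|_3).
\]
\end{lemma}

\begin{proof}
Put $\ell=\|X\|_{W^{1,\infty}}$, $\Lambda=\|\LL X\|_\infty$ and $R=e+\|X\|_3$. We regard all functions as periodic functions on $\R^2\times[-b,0]$, and we fix a point $x_0$ of this slab. No constant below depends on $x_0$.

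\emph{Step 1: freezing the coefficients.} Let $\nu=\N(x_0)$ and
\[
Y=X+\big(X\cdot(\N-\nu)\big)e_3 .
\]
Then $Y\cdot\nu=X\cdot\N$ vanishes on both faces. Also $\|Y\|_\infty\lesssim\|X\|_\infty$ and $\|Y\|_{C^{1,1/2}}\lesssim R$. Since $\N$ is bounded in $C^2$, the function $X\cdot\p_j\N$ has Lipschitz constant $O(\ell)$. Hence
\begin{equation}\label{dY}
\p_jY=\p_jX+(X\cdot\p_j\N)(x_0)\,e_3+O(\ell|x-x_0|).
\end{equation}
Let $\LL_0$ be the operator $\LL$ with its coefficients frozen at $x_0$. Since $(\LL_0-\LL)X=O(\ell|x-x_0|)$, there is a constant vector $c\in\R^4$ such that
\begin{equation}\label{L0}
\LL_0Y=c+O(\Lambda+\ell|x-x_0|).
\end{equation}
The affine change of variables $z=D\Phi(x_0)(x-x_0)$ is uniformly bi-Lipschitz and turns $\LL_0$ into $(\dive,\curl)$. It sends the directions $e_1,e_2$ to vectors orthogonal to $\nu$. We rotate $z$ and the components of $Y$ together so that $\nu$ becomes vertical. Then $Y$ is defined on a closed horizontal slab $S$ that contains $z=0$, and $Y_3=0$ on the faces of $S$.

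\emph{Step 2: reflection.} Extend $Y$ to $\R^3$ by repeated reflection in the faces, with $Y_1,Y_2$ even and $Y_3$ odd. Let $\pi:\R^3\to S$ be the corresponding folding map. It is $1$-Lipschitz and fixes $0$. Since $Y_3$ vanishes on the faces, the extension is Lipschitz. Each component of $(\dive Y,\curl Y)$ at $z$ equals its value at $\pi(z)$, up to a sign that depends only on $z_3$. So \eqref{L0} gives, almost everywhere in $\R^3$,
\begin{equation}\label{reflected}
(\dive Y,\curl Y)(z)=\tilde c(z_3)+O(\Lambda+\ell|z|),
\end{equation}
where $\tilde c$ is a bounded function of $z_3$ alone.

Let $f=\p_{z_\alpha}Y$ be a horizontal derivative. Its first two components are even, and the third is odd and vanishes on the faces. Hence $|f(z)-f(0)|\lesssim R|z|^{1/2}$ on all of $\R^3$.

\emph{Step 3: the heat kernel.} Let $h_s$ be the heat kernel on $\R^3$, and set $m(s)=(h_s*f)(0)$. The H\"older bound on $f$ and one integration by parts give, respectively,
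\begin{equation}\label{ends}
|m(s)-f(0)|\lesssim Rs^{1/4},\qquad |m(s)|\lesssim s^{-1/2}\|X\|_\infty .
\end{equation}
Since $\p_sh_s=\Delta h_s$ and $\Delta Y=\nabla\dive Y-\curl\curl Y$, the derivative $m'(s)$ is a sum of integrals of the kernels $\pm\p_{z_\alpha}\p_{z_j}h_s$ against components of $(\dive Y,\curl Y)$. The term $\tilde c(z_3)$ in \eqref{reflected} contributes nothing, as one sees by integrating first in $z_\alpha$. Therefore
\begin{equation}\label{middle}
|m'(s)|\lesssim\int_{\R^3}|\nabla^2h_s(z)|\,(\Lambda+\ell|z|)\dd z\lesssim\frac\Lambda s+\frac\ell{\sqrt s}.
\end{equation}
Let $0<\varepsilon\le1$. We integrate \eqref{middle} over $\varepsilon^2R^{-4}\le s\le\varepsilon^2$ and use \eqref{ends} at the two endpoints. This gives
\[
|f(0)|\lesssim1+\Lambda\log R+\varepsilon\ell+\varepsilon^{-1}\|X\|_\infty .
\]

\emph{Step 4: conclusion.} The derivatives $\p_{x_1},\p_{x_2}$ are bounded combinations of $\p_{z_1},\p_{z_2}$. By \eqref{dY}, the last bound therefore holds for $|\TP X(x_0)|$. By \eqref{normal}, it also holds for $|\p_3X(x_0)|$. Taking the supremum over $x_0$, we find
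\[
\ell\lesssim1+\Lambda\log R+\varepsilon\ell+\varepsilon^{-1}\|X\|_\infty .
\]
Fix $\varepsilon$ so small that the term $\varepsilon\ell$ is absorbed on the left. Then use $\|X\|_\infty\lesssim\|X\|_0^{2/5}\ell^{3/5}$ from \eqref{interp}, and Young's inequality.
\end{proof}

\begin{remark}
The term $\|X\|_0$ cannot be omitted: when $\psi=0$, every constant horizontal field is tangent and satisfies $\LL X=0$. The inequality in \cite{Fe} has no such term because it concerns simply connected domains, and $\DD_t$ is not simply connected. In our application the term is bounded by the conserved energy.
\end{remark}

\subsection{Proof of Theorem \ref{thm-A}}
We apply Lemma \ref{lem-log} to the modified velocity $w$. By \eqref{w}, the Sobolev embeddings and Theorem \ref{thm-apriori},
\[
A'(t)=\|v\|_{W^{1,\infty}}\lesssim(1+\|\omp\|_\infty)\log(e+\|v\|_3)\lesssim(1+\|\omp\|_\infty)\,(1+A(t)).
\]
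Dividing by $1+A(t)$ and integrating in time proves Theorem \ref{thm-A}, and with it Theorem \ref{thm-strong}. \qed

\end{document}
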